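\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\L{{\mathcal{L}}}
\def\M{{\mathcal{M}}}
\def\O{{\mathcal{O}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\F{{\mathbb{F}}}
\def\tX{{\widetilde{X}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Ordinary abelian varieties without lifting]{The Frobenius characterization of ordinary abelian varieties without lifting to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ejiri and Sannai showed that a smooth projective variety $X$ of characteristic $p>0$ is an ordinary abelian variety as soon as $K_X$ is pseudo-effective and $F^e_*\O_X$ is a sum of line bundles for one $e$ with $p^e>2$. We give a direct proof that stays in characteristic $p$. It does not use the theorem of Mehta and Srinivas, and so needs neither canonical liftings nor Yau's theorem.
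\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety of dimension $n\ge1$ over an algebraically closed field $k$ of characteristic $p>0$, with Frobenius map $F$. For an integer $e>0$, consider the condition
\begin{itemize}
\item[$(*_e)$] $F^e_*\O_X$ is a direct sum of line bundles, and $K_X$ is pseudo-effective.
\end{itemize}
Sannai and Tanaka~\cite{ST} proved that the varieties satisfying $(*_e)$ for infinitely many $e$ are exactly the ordinary abelian varieties. Ejiri and Sannai then found that a single exponent suffices, except when $p^e=2$, where Igusa surfaces are counterexamples. Our purpose is to simplify the proof of their result.

\begin{thm}[{\cite[Theorem 1.2]{ES}}]\label{thm:main}
Suppose that $p^e>2$; for instance, $e=1$ and $p>2$, or $e=2$ and $p$ is arbitrary. Then $X$ satisfies $(*_e)$ if and only if it is an ordinary abelian variety.
\end{thm}

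The proof in~\cite{ES} has three stages. First, $\Omega^1_X$ is shown to be trivial by means of inseparable covers. Second, a theorem of Mehta and Srinivas~\cite[Theorem 1]{MS} supplies a Galois \'etale cover of $X$ by an abelian variety. Third, the covering transformations are shown to be translations. Most of the depth lies in the second stage, which rests on a canonical lifting of $X$ to characteristic zero and on Yau's solution of the Calabi conjecture. For odd $p$, the last two stages amount to a theorem of Li~\cite{Li} on ordinary varieties with trivial tangent bundle. The later proofs of Li's theorem by Joshi~\cite{Jos} and by R\"ossler and Schr\"oer~\cite{RS} also start from the abelian cover.

We do not construct an abelian cover. Instead, we show that $X$ itself has enough torsion line bundles to make its Albanese map \'etale. Let $\tX\to X$ be the universal pro-$p$ \'etale cover. The main step is the following.

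\begin{thm}\label{thm:finite}
If $k=\overline{\F}_p$ and $X$ satisfies $(*_1)$, then $\Pic(\tX)[p^\infty]\cong(\Q_p/\Z_p)^n$, and $\Gal(\tX/X)$ acts on this group through a finite quotient.
\end{thm}

The idea is that an ample line bundle acquires a $p$-th root on an \'etale cover of degree at most $p^n$, so that taking roots does not increase its self-intersection number. Over a finite field, the resulting tower must repeat itself. This produces an \'etale endomorphism, which plays the role of the Verschiebung, and finiteness follows by looking at top-degree cohomology. The use of finite fields is modelled on Tate's proof of the isogeny theorem~\cite{Tate}.

Theorem~\ref{thm:main} is then quickly deduced. Under $(*_e)$ the action is trivial modulo $p^e$, hence trivial by Minkowski's lemma; this is the only use of $p^e>2$. (The analogy between the third stage above and Minkowski's lemma is pointed out in~\cite{RS}.) The first stage becomes a remark on $p$-bases. No result of \cite{ES}, \cite{ST} or \cite{MS} is assumed. Sections~\ref{sec:roots} and~\ref{sec:finite} replace the theorem of Mehta and Srinivas, and a reader willing to quote that theorem may omit them (Remark~\ref{rem:short}).

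\section{Notation}\label{sec:notation}
Varieties are integral. We write $P[m]$ for the $m$-torsion subgroup of an abelian group $P$, and $P[p^\infty]$ for its $p$-primary torsion subgroup. Cohomology with coefficients in $\F_p$ is \'etale cohomology.

A \emph{$p$-cover} is a connected finite \'etale cover whose Galois closure has degree a power of $p$. A composite of $p$-covers is a $p$-cover. The $p$-covers of $X$ are the quotients $\tX/H$ by open subgroups $H\subseteq\Gal(\tX/X)$, and $\tX$ is the universal pro-$p$ cover of each of them. The group $\Pic(\tX)$ is the direct limit of their Picard groups. Since $k^\times$ is uniquely $p$-divisible, a finite $p$-group has no higher cohomology with coefficients in $k^\times$. Galois descent therefore gives
\begin{equation}\label{eq:descent}
\Pic(\tX/H)=\Pic(\tX)^H\qquad\text{for every open subgroup }H.
\end{equation}

Let $\M$ be a line bundle on a smooth projective variety $Y$. We say that $(Y,\M)$ is \emph{defined over} a subfield $k_0\subseteq k$ if $Y$ has a model over $k_0$ to which $\M$ \emph{and all members of $\Pic(Y)[p]$} descend.

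\section{Torsion line bundles and logarithmic forms}\label{sec:torsion}
We begin by identifying the summands of $F^e_*\O_X$. Given $\L\in\Pic(X)[p]$, fix an isomorphism $\L^p\cong\O_X$. The $p$-th power of a local generator of $\L$ is then a unit $u$. The forms $du/u$ are independent of the choices, and glue to a global $1$-form $\omega_\L$. This construction commutes with pullback.

Parts (1) and (2) below go back to~\cite{ST}. Part (3) is \cite[Theorem 1.3]{ES}, with the same forms and a shorter proof.

\begin{prop}\label{prop:basic}
Assume that $X$ satisfies $(*_e)$, and put $q=p^e$.
\begin{enumerate}
\item $X$ is $F$-split and $F^e_*\O_X\cong\bigoplus_{\L\in\Pic(X)[q]}\L$. In particular, $\#\Pic(X)[q]=q^n$.
\item $X$ and all its $p$-covers satisfy $(*_1)$.
\item If $\L_1,\dots,\L_n$ is an $\F_p$-basis of $\Pic(X)[p]$, then the forms $\omega_i:=\omega_{\L_i}$ are an $\O_X$-basis of $\Omega^1_X$.
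\end{enumerate}
\end{prop}

\begin{proof}
(1) The nowhere vanishing section $1$ spans $H^0(F^e_*\O_X)$. It therefore lies in one of the invertible summands and generates it, so $X$ is $F$-split. By duality, $(F^e_*\O_X)^\vee\cong F^e_*\O_X((1-q)K_X)$, and the splitting is a nonzero section of this sheaf. As $K_X$ is pseudo-effective, we get $(1-q)K_X\sim0$. Thus $F^e_*\O_X$ is self-dual.

For any line bundle $\L$, adjunction gives
\begin{equation}\label{eq:adj}
\Hom(\L,F^e_*\O_X)=H^0(X,\L^{-q}).
\end{equation}
If $\L$ is a summand, then so is $\L^{-1}$. Hence $\L^{q}$ and $\L^{-q}$ both have nonzero sections, and $\L$ is $q$-torsion. Conversely, if $\L$ is $q$-torsion, then \eqref{eq:adj} is one-dimensional. A nonzero map between torsion line bundles is an isomorphism, so $\L$ occurs exactly once. Moreover, every nonzero map $\L\to F^e_*\O_X$ has that summand as its image.

(2) By $F$-splitting, $F_*\O_X$ is a direct summand of $F^e_*\O_X$, so the Krull--Schmidt theorem gives $(*_1)$. Both $F_*\O_X$ and $K_X$ commute with \'etale pullback.

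(3) Write locally $\omega_i=du_i/u_i$ as above. For $0\le a_i<p$, the summand $\bigotimes_i\L_i^{a_i}$ of $F_*\O_X$ is locally generated by $\prod_iu_i^{a_i}$. These monomials thus form a basis of $\O_X$ over $\O_X^p$. It follows that $du_1,\dots,du_n$ generate $\Omega^1_X$, which is locally free of rank $n$.
\end{proof}

\section{Roots of line bundles on \'etale covers}\label{sec:roots}
The forms $\omega_i$ allow us to extract $p$-th roots of line bundles by solving Artin--Schreier equations.

\begin{lem}\label{lem:root}
Let $Y$ be a smooth projective $n$-fold satisfying $(*_1)$, and let $(Y,\M)$ be defined over a perfect field $k_0\subseteq k$. Then, over $k_0$, there are a $(\Z/p)^n$-torsor $f:Y'\to Y$ and a line bundle $\M'$ on $Y'$ with $f^*\M\cong(\M')^p$.
\end{lem}

\begin{proof}
We work on the \'etale site of the model over $k_0$, where the basis $\omega_1,\dots,\omega_n$ of $\Omega^1_Y$ is defined. Let $B\cong F_*\O_Y/\O_Y$ be the sheaf of locally exact $1$-forms. Let $\nu\cong\O_Y^\times/(\O_Y^\times)^p$ be the sheaf of forms locally equal to some $du/u$. The Cartier operator $C$ on closed $1$-forms is additive, satisfies $C(a^p\eta)=aC(\eta)$, has kernel $B$, and has $\nu$ as its sheaf of fixed points; see \cite[III, \S4]{Mil}.

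For $\eta=\sum a_i\omega_i$, put $\eta'=\sum a_i^p\omega_i$. Then $\eta'$ is closed and $C\eta'=\eta$. Hence $\eta-\eta'\in B$ if and only if $\eta$ is closed and $C\eta=\eta$, that is, $\eta\in\nu$. The Artin--Schreier map $\eta\mapsto\eta-\eta'$ on $\Omega^1_Y\cong\O_Y^n$ is surjective with kernel $(\Z/p)^n$. It therefore restricts to an exact sequence
\[
0\to(\Z/p)^n\to\nu\to B\to0.
\]
Frobenius is injective on each $H^i(Y,\O_Y)$ by $F$-splitting, and so bijective. Thus $H^1(Y,B)=0$. Consequently the image of $\M$ in $H^1(Y,\nu)$ comes from a $(\Z/p)^n$-torsor $Y'\to Y$, and it vanishes on $Y'$. We conclude by the exact sequence $\Pic(Y')\xrightarrow{p}\Pic(Y')\to H^1(Y',\nu)$.
\end{proof}

Suppose that $X$ satisfies $(*_1)$. Applying the lemma to the $p$-covers of $X$, we see that $\Pic(\tX)$ is $p$-divisible. Its $p$-torsion subgroup has order $p^n$ by Proposition~\ref{prop:basic} and \eqref{eq:descent}. Therefore
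\begin{equation}\label{eq:divisible}
\Pic(\tX)[p^\infty]\cong(\Q_p/\Z_p)^n.
\end{equation}

\section{Finiteness of the Galois action}\label{sec:finite}
In this section $k=\overline{\F}_p$, and we prove Theorem~\ref{thm:finite}. The boundedness that we need comes directly from the decomposition of $F_*\O_Y$.

\begin{lem}\label{lem:bounded}
Fix a finite field $k_0\subseteq k$ and an integer $d$. Up to $k$-isomorphism, there are only finitely many pairs $(Y,\M)$ defined over $k_0$ such that $Y$ is a smooth projective $n$-fold satisfying $(*_1)$ and $\M$ is ample with $c_1(\M)^n=d$.
\end{lem}

\begin{proof}
For an ample line bundle $\mathcal A$ on $Y$, the $F$-splitting embeds $H^i(\mathcal A)$ in $H^i(\mathcal A^{p^s})$, which vanishes for $i>0$ and $s\gg0$. Since $\Omega^1_Y$ is trivial, Riemann--Roch gives $h^0(\mathcal A)=c_1(\mathcal A)^n/n!>0$.

We may therefore choose $D_\L\in|\M\otimes\L|$ over $k_0$ for each $\L\in\Pic(Y)[p]$. Put
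\[
D=\sum_\L D_\L,\qquad U=Y\setminus D,\qquad R_t=H^0(Y,tD)\subseteq k(Y).
\]
As $D$ is ample, $U$ is affine with coordinate ring $\bigcup_tR_t$. Let $v_\L\in R_p$ be a function with divisor $p(D_\L-D_{\O})$. Twisting the decomposition of $F_*\O_Y$ by $tD$ yields
\[
R_{pt}=\bigoplus_\L v_\L\cdot\{\,f^p\mid f\in H^0(Y,tD+D_\L-D_{\O})\,\}.
\]
So $R_s$ lies in the algebra generated by $R_p$ and $R_{\lceil s/p\rceil+1}$. Since $\lceil s/p\rceil+1<s$ for $s>2p$, induction shows that $R_{2p}$ generates the coordinate ring of $U$.

We have $\dim R_{2pt}=\delta t^n/n!$ for $t>0$, where $\delta=(2p^{n+1})^nd$. A basis of $R_{2p}$ over $k_0$ thus embeds $U$ as a closed subvariety of an affine space of fixed dimension. Its Hilbert function is at most $\dim R_{2pt}$, so its degree is at most $\delta$. Such a subvariety is the zero set of a space of polynomials of degree at most $\delta$ over $k_0$. This leaves finitely many possibilities for $U$.

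Since $\Omega^1_Y$ is globally generated, $Y$ contains no rational curve. Every rational map from a smooth projective variety to $Y$ is therefore a morphism \cite[Corollary 1.44]{Deb}, so $U$ determines its compactification $Y$. The divisor $D$ is supported on $Y\setminus U$, with coefficients at most $D\cdot c_1(\M)^{n-1}=p^nd$, so there are finitely many choices for $D$. Finally, $\M^{p^{n+1}}\cong\O_Y(pD)$ determines $\M$ up to the finite group $\Pic(Y)[p^{n+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $P=\Pic(\tX)$. By \eqref{eq:divisible}, only the finiteness of the action remains to be shown.

\smallskip
\emph{Step 1: an \'etale endomorphism.}
Among all $p$-covers $Y\to X$ and all ample line bundles $\M$ on $Y$, choose a pair with $c_1(\M)^n$ minimal. Comparing self-intersection numbers, we find:
\begin{equation}\label{eq:min}
\text{a $p$-cover of $Y$ on which $\M$ has a $t$-th root has degree $\ge t^n$.}
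\end{equation}
Let $(Y,\M)$ be defined over the finite field $k_0$, and take $(Y',\M')$ from Lemma~\ref{lem:root}. By \eqref{eq:min}, $Y'$ is connected over $k$, and $(Y',\M')$ is again a minimal pair. It is defined over $k_0$, because $\Pic(Y)[p]\to\Pic(Y')[p]$ is an injection between groups of order $p^n$.

Iterating, we get an infinite tower of minimal pairs, two of which are isomorphic by Lemma~\ref{lem:bounded}. After renaming, we have a minimal pair $(Y,\M)$ and a $p$-cover
\[
g:Y\to Y\qquad\text{with}\qquad g^*\M\cong\M^r,\quad\deg g=r^n,
\]
where $r>1$ is a power of $p$.

Let $G=\Gal(\tX/Y)$, let $N_a$ be the kernel of its action on $P[p^a]$, and put $N=\bigcap_aN_a$. It suffices to show that $G/N$ is finite.

\smallskip
\emph{Step 2: a $\Z_p^n$-cover of $\tX/N$.}
Lift $g$ to an automorphism $\gamma$ of the universal cover $\tX$. Put
\[
G_m=\gamma^mG\gamma^{-m},\qquad \M_m=(\gamma^{-m})^*\M\in P.
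\]
Then $G_m\subseteq G$ is the subgroup of index $r^{mn}$ corresponding to the cover $g^m$. It fixes $\M_m$, and $\M_{m+1}^r=\M_m$. By \eqref{eq:descent} and \eqref{eq:min}, the stabilizer of $\M_m$ in $G$ has index at least $r^{mn}$, so it equals $G_m$. Hence $G$ permutes transitively the $r^{mn}$ elements of $P$ whose $r^m$-th power is $\M$.

Since $\gamma^*$ preserves $P[p^a]$, we have
\begin{equation}\label{eq:conj}
N_a\cap G_m=\gamma^mN_a\gamma^{-m}.
\end{equation}
Thus $[G_m:N_a\cap G_m]=[G:N_a]$, which means that $G=G_mN_a$. This holds for all $a$, so $G=G_mN$ by compactness. Therefore $N$ is also transitive on the $r^m$-th roots of $\M$. Consider the continuous map
\[
N\to\varprojlim_mP[r^m]\cong\Z_p^n,\qquad\sigma\mapsto(\sigma^*\M_m\otimes\M_m^{-1})_m.
\]
It is a homomorphism because $N$ fixes $P[p^\infty]$, and it is surjective by transitivity and compactness. Its kernel is $N'=\bigcap_{a,m}(N_a\cap G_m)$. So $W'=\tX/N'$ is a Galois cover of $W=\tX/N$ with group $\Z_p^n$.

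\smallskip
\emph{Step 3: $\Z_p^n$ acts trivially on $H^j(W',\F_p)$.}
We have
\[
H^j(W',\F_p)=\varinjlim_a\varinjlim_mH^j(\tX/(N_a\cap G_m),\F_p).
\]
Fix $a$. By \eqref{eq:conj}, $\gamma^m$ identifies $\tX/N_a$ with $\tX/(N_a\cap G_m)$. Under these identifications, every transition map in $m$ becomes the endomorphism of $\tX/N_a$ induced by $\gamma$. The inner system is therefore
\[
V\xrightarrow{\gamma^*}V\xrightarrow{\gamma^*}V\xrightarrow{\gamma^*}\cdots,\qquad V=H^j(\tX/N_a,\F_p).
\]
As $V$ is finite, the images of the powers of $\gamma^*$ stabilize, so the first term surjects onto the limit. Hence every class on $W'$ is pulled back from $W$, and is invariant.

\smallskip
\emph{Step 4: top-degree cohomology.}
For a $p$-cover $Z$ of $X$, the Artin--Schreier sequence embeds $H^j(Z,\F_p)$ in $H^j(Z,\O_Z)$. So the $\F_p$-cohomology of $W$ and of $W'$ vanishes in degrees above $n$. Let $b\ge0$ be maximal with $H^b(W',\F_p)\ne0$. In the Hochschild--Serre spectral sequence
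\[
E_2^{i,j}=H^i(\Z_p^n,H^j(W',\F_p))\Longrightarrow H^{i+j}(W,\F_p),
\]
the terms with $i>n$ or $j>b$ vanish, so the corner term $E_2^{n,b}$ survives. By Step 3 it is isomorphic to $H^b(W',\F_p)\neq0$. It follows that $b=0$ and
\[
\varinjlim_aH^n(\tX/N_a,\F_p)=H^n(W,\F_p)\ne0.
\]

On the other hand, let $f:Z'\to Z$ be a map of degree greater than one between $p$-covers of $X$. The trace $f_*\O_{Z'}\to\O_Z$ is surjective, hence so is the induced map $H^n(\O_{Z'})\to H^n(\O_Z)$. Both spaces are one-dimensional, since the canonical bundles are trivial, so this map is bijective. Its composite with $f^*$ is multiplication by $\deg f$, which is zero in $k$. Thus $f^*$ kills $H^n(\O_Z)$, and with it $H^n(Z,\F_p)$.

The tower $(\tX/N_a)_a$ must therefore be eventually constant. In other words, $G/N$ is finite.
\end{proof}

\section{Proof of the characterization}\label{sec:main}
We now combine Theorem~\ref{thm:finite} with Minkowski's lemma in the following form: if $p^e>2$, no element of order $p$ in $\mathrm{GL}_n(\Z_p)$ is congruent to $1$ modulo $p^e$. Indeed, write such an element as $1+p^aT$ with $a\ge e$ and $T\not\equiv0\pmod p$. Since $p^a>2$, the binomial theorem gives
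\[
(1+p^aT)^p\equiv1+p^{a+1}T\not\equiv1\pmod{p^{a+2}}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=p^e$. If $X$ is an ordinary abelian variety, then $K_X\sim0$ and the $e$-th relative Frobenius is a $\mu_q^n$-torsor. So $F^e_*\O_X$ is the direct sum of its invertible eigensheaves, and $(*_e)$ holds.

Conversely, assume $(*_e)$, and let $\alpha:X\to A=\Alb(X)$ be the Albanese map. We claim that $\dim A\ge n$.

First let $k=\overline{\F}_p$, and put $P=\Pic(\tX)$. By Theorem~\ref{thm:finite}, $\Gal(\tX/X)$ acts on $P[p^\infty]\cong(\Q_p/\Z_p)^n$ through a finite $p$-subgroup of $\mathrm{GL}_n(\Z_p)$. The groups $\Pic(X)[q]\subseteq P[q]$ both have order $q^n$, so the action is trivial modulo $q$. By Minkowski's lemma it is trivial. By \eqref{eq:descent}, $\Pic(X)$ then contains $(\Q_p/\Z_p)^n$. This divisible group maps to zero in the finitely generated N\'eron--Severi group, so it lies in the abelian variety $\Pic^0(X)_{\mathrm{red}}=\Pic^0(A)$. Hence $\dim A\ge n$.

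For general $k$, spread $X$ out to a smooth projective family with geometrically connected fibres over a finitely generated $\F_p$-subalgebra of $k$. Enlarging this algebra, we may also spread out the trivialization of the canonical bundle and the decomposition of the push-forward of $\O_X$ under the $e$-th relative Frobenius. A geometric closed fibre then satisfies $(*_e)$ over $\overline{\F}_p$. The first $\ell$-adic Betti number ($\ell\ne p$) is twice the dimension of the Albanese variety, and is constant in the family. This proves the claim.

The map $\alpha^*:H^1(A,\O_A)\to H^1(X,\O_X)$ is injective, being the tangent map of the closed immersion $\Pic^0(X)_{\mathrm{red}}\to\Pic^0(X)$. As $X$ is $F$-split, Frobenius is injective on $H^1(A,\O_A)$, so $A$ is ordinary. Thus $\Pic^0(A)[p]$ has order $p^{\dim A}\ge p^n$. It injects into $\Pic(X)[p]$, which has order $p^n$. Consequently $\dim A=n$, and every $p$-torsion line bundle on $X$ is the pullback of one on $A$. The basis $\omega_1,\dots,\omega_n$ of $\Omega^1_X$ is then pulled back from $A$, so $\alpha$ is \'etale. By the Serre--Lang theorem \cite[\S18]{Mum}, a connected finite \'etale cover of $A$ is an abelian variety isogenous to $A$. Hence $X$ is an ordinary abelian variety.
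\end{proof}

\begin{rem}\label{rem:short}
The theorem of Mehta and Srinivas states that a smooth projective $F$-split variety with trivial tangent bundle has a Galois $p$-cover by an ordinary abelian variety $A'$. If this is granted, the proof above works over any $k$ with $\Pic(A')$ and $\Gal(A'/X)$ in place of $P$ and $\Gal(\tX/X)$. Sections~\ref{sec:roots} and~\ref{sec:finite} and the specialization argument are then unnecessary.
\end{rem}

\begin{rem}
Conversely, our argument reproves that theorem. A variety $X$ as in its statement satisfies $(*_1)$ by \cite[Remark 4.2]{ES}. Let $Z\to X$ be the Galois $p$-cover defined by the kernel of the action on $\Pic(\tX)[p^2]$. Then $Z$ is $F$-split, and $\#\Pic(Z)[p^2]=p^{2n}$ by \eqref{eq:descent} and \eqref{eq:divisible}. Each $\L\in\Pic(Z)[p^2]$ is a summand of $\L\otimes F^2_*\O_Z\cong F^2_*\O_Z$, so $Z$ satisfies $(*_2)$ by the Krull--Schmidt theorem. By Theorem~\ref{thm:main}, $Z$ is an ordinary abelian variety.
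\end{rem}

\end{document}
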